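\documentclass[11pt,leqno]{article}
\usepackage{amsfonts,latexsym,amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Pp}{{\mathbb P}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\BP}{{\mathcal{BP}}_k^n}

\begin{document}
\small

\title{\bf Optimal estimates for measures of lower dimensional sections\\ of convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize We determine, in every codimension, the order of the best constants in the slicing inequality and in the Busemann-Petty problem for arbitrary measures. Let $\mu$ be a measure with a density on $\R^n$ and let $1\ls k\ls n-1$. We show that every convex body $K$ containing the origin satisfies
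\begin{equation*}\mu (K)\ls \left (c\sqrt{n/k}\right )^k\sup_{F\in G_{n,n-k}}\mu (K\cap F)\cdot |K|^{\frac{k}{n}},\end{equation*}
and lies within outer volume ratio distance $c\sqrt{n/k}$ of the class of generalized $k$-intersection bodies. This removes the logarithmic factor from the known estimates and matches the known lower bound. We also show that if $K$ is symmetric and $\mu (K\cap F)\ls \mu (D\cap F)$ for all $F\in G_{n,n-k}$, then
\begin{equation*}\mu (K)\ls \left (c\sqrt{n-k}\right )^k\mu (D),\end{equation*}
and that this is optimal up to the value of $c$. For centered bodies that need not be symmetric, the best constant in the latter problem is exactly $n^k$.
\end{abstract}

\section{Introduction}

This article is concerned with two questions on central sections of codimension $k$ of a convex body in $\R^n$, the slicing problem and the Busemann-Petty problem, when volume is replaced by an arbitrary measure. For both questions we find the order of the best constant for all $n$ and $k$.

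Bourgain's slicing problem, solved by Klartag and Lehec \cite{KLe}, asked whether every centered convex body of volume $1$ has a central hyperplane section whose volume exceeds an absolute constant. Koldobsky proposed the following version for measures. By a \emph{density} we mean a non-negative Borel function $g$ on $\R^n$ which is bounded on compact sets. For a Borel set $B\subseteq\R^n$ and a subspace $F$ we write
\begin{equation}\mu (B)=\int_Bg(x)\,dx\quad\hbox{and}\quad \mu (B\cap F)=\int_{B\cap F}g(x)\,dx,\end{equation}
where the second integral is taken with respect to Lebesgue measure on $F$. Given $1\ls k\ls n-1$, let $\alpha_{n,k}(\mu )$ be the least $\alpha\gr 0$ such that
\begin{equation}\label{eq:alpha}\mu (K)\ls \alpha^k\sup_{F\in G_{n,n-k}}\mu (K\cap F)\cdot |K|^{\frac{k}{n}}\end{equation}
for all centered convex bodies $K$ in $\R^n$.
\begin{quote}{\sl What is the order of $\sup_{\mu }\alpha_{n,k}(\mu )$ as a function of $n$ and $k$?}\end{quote}
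For symmetric bodies and even continuous densities, Koldobsky \cite{K1,K2} obtained \eqref{eq:alpha} with $\alpha =c\sqrt{n}$. Chasapis, Giannopoulos and Liakopoulos \cite{CGL} proved it with $\alpha =c\sqrt{n-k}$, without symmetry or continuity assumptions. For larger $k$ a better estimate is due to Koldobsky \cite{K3}, who showed in the symmetric case that one can take
\begin{equation}\label{eq:log}\alpha =c\sqrt{n/k}\,(\log (en/k))^{\frac{3}{2}}.\end{equation}
In the other direction, an example of Klartag and Koldobsky \cite{KK}, refined by Klartag and Livshyts \cite{KLi}, shows that $\sqrt{n}$ is the right order for $k=1$. For general $k$, Haddad \cite{Ha} gave the lower bound $c\sqrt{n/(k\log n)}$, and recently Tao \cite{Tao} improved it to $c\sqrt{n/k}$. Our first result closes the remaining gap.

\begin{theorem}\label{th:slicing}Let $K$ be a convex body in $\R^n$ with $0\in K$ and let $\mu $ be a measure with a density on $\R^n$. For every $1\ls k\ls n-1$,
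\begin{equation}\label{eq:slicing}\mu (K)\ls \left (c_1\sqrt{n/k}\right )^k\sup_{F\in G_{n,n-k}}\mu (K\cap F)\cdot |K|^{\frac{k}{n}},\end{equation}
where $c_1>0$ is an absolute constant. Consequently, $\sup_{\mu }\alpha_{n,k}(\mu )\simeq\sqrt{n/k}$.
\end{theorem}

Since $n/k\ls 2(n-k)$, this contains \cite[Theorem 1.1]{CGL}. The lower bound in the last assertion is Tao's. For completeness we give a different and much shorter proof of it in Proposition \ref{prop:example}.

The estimate \eqref{eq:log} comes from a geometric statement. Let $\BP$ be Zhang's class \cite{Zh} of generalized $k$-intersection bodies, and set
\begin{equation}{\rm ovr}(K,\BP )=\inf\left\{\left (|L|/|K|\right )^{1/n}:K\subseteq L,\ L\in\BP\right\}.\end{equation}
Koldobsky, Paouris and Zymonopoulou \cite{KPZ} bounded this distance, for symmetric $K$, by the right hand side of \eqref{eq:log}; see \cite{K3} for the exponent of the logarithm. Their argument covers $K$ by translates of a single ellipsoid. The optimal estimates for such coverings were found by Paouris and Pathak \cite{PP}. They still contain a factor $\sqrt{\log (en/k)}$, which is necessary for the cross-polytope. Nevertheless, the logarithm can be removed from the outer volume ratio.

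\begin{theorem}\label{th:ovr}For every convex body $K$ in $\R^n$ with $0\in K$ and every $1\ls k\ls n-1$,
\begin{equation}{\rm ovr}(K,\BP )\ls c_2\sqrt{n/k},\end{equation}
where $c_2>0$ is an absolute constant. The order is optimal for all $n$ and $k$, even among symmetric bodies.
\end{theorem}

We turn to the Busemann-Petty problem, whose version for measures was introduced by Zvavitch \cite{Zv}. Let $\beta_{n,k}(\mu )$ be the least $\beta\gr 0$ such that, for centered convex bodies $K$ and $D$, the condition
\begin{equation}\label{eq:hyp}\mu (K\cap F)\ls \mu (D\cap F)\quad\hbox{for all }F\in G_{n,n-k}\end{equation}
implies $\mu (K)\ls\beta^k\mu (D)$. We write $\beta_{n,k}^{(s)}(\mu )$ when only symmetric bodies are allowed.
\begin{quote}{\sl How large can $\beta_{n,k}^{(s)}(\mu )$ and $\beta_{n,k}(\mu )$ be?}\end{quote}
Koldobsky and Zvavitch \cite{KZ1} proved that $\beta_{n,1}^{(s)}(\mu )\ls\sqrt{n}$ for even continuous densities, and their argument gives the same bound in every codimension. In \cite{KZ2} they showed, using the example of \cite{KLi}, that $\sqrt n$ is the correct order for $k=1$. Even log-concave densities were treated for all $k$ in \cite[Theorem 1.2]{CGL}. That paper also asks, in its Section 6.3, about more general measures in higher codimensions and about the role of symmetry. The next two theorems answer these questions for arbitrary measures.

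\begin{theorem}\label{th:bp}Let $1\ls k\ls n-1$ and let $\mu $ be a measure with a density on $\R^n$. If a symmetric convex body $K$ and a Borel set $D$ satisfy \eqref{eq:hyp}, then
\begin{equation}\label{eq:bp}\mu (K)\ls \left (c_3\sqrt{n-k}\right )^k\mu (D).\end{equation}
Conversely, for all $n$ and $k$ there exist a measure $\mu $ with an even continuous density and symmetric convex bodies $K$ and $D$ which satisfy \eqref{eq:hyp} and
\begin{equation}\label{eq:bp-lower}\mu (K)\gr \left (c_4\sqrt{n-k}\right )^k\mu (D)>0.\end{equation}
Here $c_3,c_4>0$ are absolute constants. In particular, $\sup_{\mu }\beta_{n,k}^{(s)}(\mu )\simeq\sqrt{n-k}$.
\end{theorem}

Thus the two problems have constants of the same order when $k$ or $n-k$ is bounded, but not in between: for $k=\lfloor n/2\rfloor $ the first constant is bounded and the second is of order $\sqrt{n}$. The example for \eqref{eq:bp-lower} is explicit, with $K$ a cube and $D$ a Euclidean ball. The measure in \eqref{eq:bp} need not be even, but the symmetry of $K$ is essential.

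\begin{theorem}\label{th:centered}Let $1\ls k\ls n-1$ and let $\mu $ be a measure with a density on $\R^n$. If a centered convex body $K$ and a Borel set $D$ satisfy \eqref{eq:hyp}, then $\mu (K)\ls n^k\mu (D)$. Moreover, $\sup_{\mu }\beta_{n,k}(\mu )=n$.
\end{theorem}

Section 3 contains two lemmas from integral geometry. Theorems \ref{th:slicing} and \ref{th:ovr} are proved in Section 4. The main point there is to let the ellipsoid depend on the measure. We find it by the method of exponential tilts that Klartag \cite{Kl} introduced for the isomorphic slicing problem (see also \cite{KM}), applied here to a measure which need not be log-concave. Theorems \ref{th:bp} and \ref{th:centered} are proved in Section 5. The upper bound \eqref{eq:bp} uses subspaces spanned by random points of $K$, in the spirit of the Blaschke-Petkantschin approach of \cite{CGL}, together with Milman's ellipsoid.

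\section{Notation and preliminaries}

We denote the Euclidean norm by $\|\cdot\|_2$, the Euclidean unit ball by $B_2^n$, and volume in the appropriate dimension by $|\cdot |$. The invariant probability measures on the sphere and on the Grassmannian $G_{n,m}$ are $\sigma $ and $\nu_{n,m}$, and $P_F$ is the orthogonal projection onto $F$. The number $\omega_s=|B_2^s|$ satisfies $\omega_s^{1/s}\ls\sqrt{2\pi e/s}$, and $\omega_s^{1/s}$ decreases with $s$. Throughout the article
\begin{equation*}m=n-k.\end{equation*}
The letters $c,C,C'$ stand for positive absolute constants, not necessarily the same at each occurrence, and $a\simeq b$ means $ca\ls b\ls Ca$.

\medskip

\noindent \textbf{Convex bodies.} A convex body $K$ is symmetric if $K=-K$ and centered if its barycenter is $0$. All ellipsoids are centered. We write $\|\cdot\|_K$ for the Minkowski functional of a star body $K$. The class $\BP$ is the closure, in the radial metric, of the star bodies $L$ for which $\|x\|_L^{-k}=\sum_i\|x\|_{\cE_i}^{-k}$ with finitely many ellipsoids $\cE_i$ (see \cite{GZ}).

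We use the following classical results; see \cite{AGM} when no other reference is given. Every convex body satisfies the Rogers-Shephard inequality $|K-K|\ls 4^n|K|$. If $K$ is symmetric and $K^{\circ }$ is its polar body, the Bourgain-Milman and Blaschke-Santal\'o inequalities give
\begin{equation}\label{eq:santalo}(c/n)^n\ls |K|\,|K^{\circ }|\ls\omega_n^2.\end{equation}
By John's theorem for symmetric $K$, and by \cite[Theorem 4.1]{KLS} for centered $K$, there is an ellipsoid $\cE$ with
\begin{equation}\label{eq:john}\cE\subseteq K\subseteq\sqrt{n}\,\cE\quad (K\hbox{ symmetric}),\qquad \cE\subseteq K\subseteq n\,\cE\quad (K\hbox{ centered}).\end{equation}
Let $N(A,B)$ be the least number of translates of $B$ that cover $A$. Milman's theorem provides, for every symmetric convex body $K$, an ellipsoid $\cE$ such that
\begin{equation}\label{eq:milman}|K\cap\cE |\gr C^{-n}|K|\quad\hbox{and}\quad N(\cE ,K)\ls C^n.\end{equation}
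Kashin's theorem provides a subspace $E\in G_{2n,n}$ such that
\begin{equation}\label{eq:kashin}\|y\|_1\gr c\sqrt{n}\,\|y\|_2\quad\hbox{for all }y\in E.\end{equation}
Finally, Vaaler \cite{Va} and Ball \cite{Ba} proved that the cube $Q_n=[-\frac12,\frac12]^n$ satisfies
\begin{equation}\label{eq:cube}1\ls |Q_n\cap F|\ls 2^{k/2}\quad\hbox{for all }F\in G_{n,n-k}.\end{equation}

\noindent \textbf{Log-concave random vectors.} A sum of independent symmetric log-concave random vectors is symmetric and log-concave. If $W$ is such a vector and $K$ is a symmetric convex body, then $z\mapsto\Pp (W\in z+K)$ is even and log-concave. Hence
\begin{equation}\label{eq:anderson}\Pp (W\in z+K)\ls\Pp (W\in K)\quad\hbox{for all }z\in\R^n.\end{equation}
If $X$ has a log-concave density $f$ on $\R^n$, its entropy $H(X)=-\int f\log f$ satisfies
\begin{equation}\label{eq:entropy}\|f\|_{\infty }\ls e^{n-H(X)}\end{equation}
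(see \cite{BM}). For independent log-concave $X_1,\ldots ,X_m$ with densities and for $\theta\in S^{m-1}$, the entropy power inequality (see \cite{DCT}) states that
\begin{equation}\label{eq:epi}e^{\frac{2}{n}H(\theta_1X_1+\cdots +\theta_mX_m)}\gr\sum_{i=1}^m\theta_i^2e^{\frac{2}{n}H(X_i)}.\end{equation}

\section{Tools from integral geometry}

We say that a Borel function $\phi :\R^n\to [0,\infty ]$ is \emph{represented} by a finite non-negative Borel measure $\tau $ on $G_{n,m}$ if
\begin{equation}\label{eq:rep}\int_{\R^n}h(x)\phi (x)\,dx=\int_{G_{n,m}}\int_Fh(x)\,dx\,d\tau (F)\end{equation}
for every Borel function $h\gr 0$. The two lemmas of this section are forms of known arguments (compare \cite{K3} and \cite{KZ1}). The first one relies on Grinberg's theorem \cite{Gr} that the integral $\int_{G_{n,m}}|K\cap F|^n\,d\nu_{n,m}(F)$ does not change when $K$ is replaced by $T(K)$, $T\in SL(n)$.

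\begin{lemma}\label{lem:ellipsoid}For every ellipsoid $\cE$ in $\R^n$, the function $\|x\|_{\cE }^{-k}$ is represented by a measure of total mass at most $2^k|\cE |^{k/n}$.
\end{lemma}

\begin{proof}By homogeneity we may assume that $\cE =T(B_2^n)$ with $T\in SL(n)$. Using polar coordinates in $\R^n$ and in each $F$, we get
\begin{align}\int_{\R^n}h(x)\|x\|_{\cE }^{-k}dx=\int_{\R^n}h(Ty)\|y\|_2^{-k}dy&=\frac{n\omega_n}{m\omega_m}\int_{G_{n,m}}\int_Fh(Ty)\,dy\,d\nu_{n,m}(F)\\
\nonumber &=\frac{n\omega_n}{m\omega_m}\int_{G_{n,m}}J(F)\int_{T(F)}h(x)\,dx\,d\nu_{n,m}(F),\end{align}
where $J(F)=|T^{-1}(B_2^n)\cap F|/\omega_m$ is the reciprocal of the Jacobian of $T:F\to T(F)$. This is a representation of the form \eqref{eq:rep}. Grinberg's theorem gives $\int J^n\,d\nu_{n,m}=1$, so $\int J\,d\nu_{n,m}\ls 1$ by H\"older's inequality. It remains to note that $n/m\ls 1+k\ls 2^k$ and $\omega_n/\omega_m\ls\omega_n^{k/n}=|\cE |^{k/n}$.
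\end{proof}

\begin{lemma}\label{lem:comparison}Let $K$ be a convex body and let $0<a\ls b$. Assume that a function $\phi $, represented by a measure on $G_{n,m}$, satisfies $\phi\gr a$ almost everywhere on $K$ and $\phi\ls b$ almost everywhere outside $K$. Then \eqref{eq:hyp} implies $\mu (K)\ls (b/a)\mu (D)$, for every density and every Borel set $D$.
\end{lemma}

\begin{proof}Subtracting the finite number $\mu (K\cap D\cap F)$ from \eqref{eq:hyp}, we obtain $\mu ((K\setminus D)\cap F)\ls\mu ((D\setminus K)\cap F)$. Integration with respect to the representing measure gives
\begin{equation}a\,\mu (K\setminus D)\ls\int_{K\setminus D}g\phi\ls\int_{D\setminus K}g\phi\ls b\,\mu (D\setminus K).\end{equation}
Now divide by $a$ and add $\mu (K\cap D)$.
\end{proof}

\section{The slicing inequality for measures}

Theorems \ref{th:slicing} and \ref{th:ovr} both follow from the next proposition.

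\begin{proposition}\label{prop:tilt}Let $K$ be a symmetric convex body in $\R^n$ and let $1\ls k\ls n$. For every Borel probability measure $\nu $ on $K$ there exists an ellipsoid $\cE$ such that
\begin{equation}\label{eq:tilt}\nu (\cE )\gr\tfrac14e^{-k}\quad\hbox{and}\quad |\cE |^{1/n}\ls C_0\sqrt{n/k}\,|K|^{1/n},\end{equation}
where $C_0>0$ is an absolute constant.
\end{proposition}

\begin{proof}Assume first that $\nu $ is even and is not supported on a hyperplane. For $\xi\in\R^n$ define
\begin{equation}\Lambda (\xi )=\log\int_Ke^{\langle x,\xi\rangle }d\nu (x)\quad\hbox{and}\quad d\nu_{\xi }(x)=e^{\langle x,\xi\rangle -\Lambda (\xi )}d\nu (x).\end{equation}
Then $b_{\xi }=\nabla\Lambda (\xi )\in K$ is the barycenter of the probability measure $\nu_{\xi }$, and $A_{\xi }=\nabla^2\Lambda (\xi )$ is its covariance matrix, which is positive definite. Since $\nu $ is even, Jensen's inequality shows that $\Lambda\gr 0$. Therefore
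\begin{equation}\label{eq:dominated}0\ls\Lambda (\xi )\ls k\quad\hbox{and}\quad \nu_{\xi }\ls e^k\nu\qquad\hbox{for all }\xi\in kK^{\circ }.\end{equation}

We need a centered ellipsoid, so we have to control $b_{\xi }$ as well as $A_{\xi }$. For this reason we work with $\Psi =ke^{\Lambda /k}$ in place of $\Lambda $. We have
\begin{equation}\nabla\Psi (\xi )=e^{\Lambda (\xi )/k}b_{\xi }\quad\hbox{and}\quad \nabla^2\Psi (\xi )=e^{\Lambda (\xi )/k}\Big (A_{\xi }+\frac1k\,b_{\xi }\otimes b_{\xi }\Big ).\end{equation}
The Hessian is positive definite, so $\nabla\Psi $ is injective. By \eqref{eq:dominated} it maps $kK^{\circ }$ into $eK$, and a change of variables gives
\begin{equation}\int_{kK^{\circ }}\det\Big (A_{\xi }+\frac1k\,b_{\xi }\otimes b_{\xi }\Big )d\xi\ls\int_{kK^{\circ }}\det\nabla^2\Psi (\xi )\,d\xi\ls e^n|K|.\end{equation}
In view of \eqref{eq:santalo}, we can fix $\xi\in kK^{\circ }$ with
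\begin{equation}\det\Big (A_{\xi }+\frac1k\,b_{\xi }\otimes b_{\xi }\Big )\ls\frac{e^n|K|}{k^n|K^{\circ }|}\ls\Big (\frac{Cn}{k}\Big )^n|K|^2.\end{equation}
Let $M=\int x\otimes x\,d\nu_{\xi }(x)=A_{\xi }+b_{\xi }\otimes b_{\xi }$. The identity $\det (A+t\,b\otimes b)=(1+t\langle A^{-1}b,b\rangle )\det A$ shows that
\begin{equation}\det M\ls k\det\Big (A_{\xi }+\frac1k\,b_{\xi }\otimes b_{\xi }\Big )\ls\Big (\frac{2Cn}{k}\Big )^n|K|^2.\end{equation}
Set $\cE =\{x:\langle M^{-1}x,x\rangle\ls 2n\}$. Then
\begin{equation}|\cE |^{1/n}=\sqrt{2n}\,\omega_n^{1/n}(\det M)^{\frac{1}{2n}}\ls C_0\sqrt{n/k}\,|K|^{1/n}.\end{equation}
Since $\int\langle M^{-1}x,x\rangle\,d\nu_{\xi }(x)=n$, Markov's inequality gives $\nu_{\xi }(\cE )\gr\frac12$. Hence $\nu (\cE )\gr\frac12e^{-k}$ by \eqref{eq:dominated}.

For a general $\nu $, let $\nu^s(B)=\frac12(\nu (B)+\nu (-B))$, let $\lambda $ be the uniform probability measure on $K$, and put $\varepsilon =\frac14e^{-k}$. Apply the first part of the proof to $\nu '=(1-\varepsilon )\nu^s+\varepsilon\lambda $. The resulting ellipsoid satisfies $\nu (\cE )=\nu^s(\cE )\gr\nu '(\cE )-\varepsilon\gr\frac14e^{-k}$.
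\end{proof}

\noindent {\bf Proof of Theorem \ref{th:slicing}.} We may assume that $\mu (K)>0$. Since $0\in K$, the normalized restriction of $\mu $ to $K$ is a probability measure on the symmetric body $K-K$. Proposition \ref{prop:tilt} and the Rogers-Shephard inequality give an ellipsoid $\cE$ with
\begin{equation}\mu (K)\ls 4e^k\mu (K\cap\cE )\quad\hbox{and}\quad |\cE |^{1/n}\ls 4C_0\sqrt{n/k}\,|K|^{1/n}.\end{equation}
Applying Lemma \ref{lem:ellipsoid} with $h=g{\bf 1}_K$, we get
\begin{equation}\mu (K\cap\cE )\ls\int_Kg(x)\|x\|_{\cE }^{-k}dx\ls 2^k|\cE |^{k/n}\sup_{F\in G_{n,m}}\mu (K\cap F).\end{equation}
This proves \eqref{eq:slicing} with $c_1=32eC_0$. The matching lower bound is Proposition \ref{prop:example} below. \qed

\medskip

\noindent {\bf Proof of Theorem \ref{th:ovr}.} Replacing $K$ by $K-K$, at the cost of a factor $4$, we may assume that $K$ is symmetric. Put $R=C_0\sqrt{n/k}\,|K|^{1/n}$ and $a=\frac18e^{-k}$. In the space $C(\partial K)$, let ${\mathcal F}$ be the convex hull of the functions $\|x\|_{\cE }^{-k}$ with $|\cE |^{1/n}\ls R$, and let ${\mathcal U}$ be the open convex set of the functions whose minimum exceeds $a$.

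Suppose that ${\mathcal F}\cap {\mathcal U}=\emptyset $. By the Hahn-Banach theorem there is a non-zero signed measure $\nu $ on $\partial K$ such that $\int f\,d\nu\ls\int u\,d\nu $ for all $f\in {\mathcal F}$ and $u\in {\mathcal U}$. The set ${\mathcal U}$ is stable under addition of non-negative functions, so $\nu\gr 0$, and we may normalize $\nu $ to be a probability measure. Letting $u$ run over the constants larger than $a$, we see that
\begin{equation}\nu (\cE )\ls\int_{\partial K}\|x\|_{\cE }^{-k}d\nu (x)\ls a\qquad\hbox{whenever }|\cE |^{1/n}\ls R.\end{equation}
This contradicts Proposition \ref{prop:tilt}.

Hence there are finitely many ellipsoids $\cE_i$ with $|\cE_i|^{1/n}\ls R$, and weights $\lambda_i>0$ with sum $1$, such that the body $L\in\BP$ defined by
\begin{equation}\|x\|_L^{-k}=\frac1a\sum_i\lambda_i\|x\|_{\cE_i}^{-k}\end{equation}
contains $K$. Polar integration and the triangle inequality in $L_{n/k}(S^{n-1})$ give
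\begin{equation}|L|^{k/n}\ls\frac1a\sum_i\lambda_i|\cE_i|^{k/n}\ls (8eR)^k,\end{equation}
which is the required bound.

For symmetric $K$ and even continuous densities, Koldobsky \cite{K3} proved \eqref{eq:alpha} with $\alpha =2\,{\rm ovr}(K,\BP )$. So the body of the next proposition satisfies ${\rm ovr}(K,\BP )\gr c\sqrt{n/k}$. \qed

\medskip

The following statement is due to Klartag and Livshyts \cite{KLi} for $k=1$ and to Tao \cite{Tao} in general. Their constructions use random point sets at several scales. We use stable random variables instead.

\begin{proposition}\label{prop:example}For every $1\ls k\ls n-1$ there exist a symmetric convex body $K$ in $\R^n$ and a probability measure $\mu $ with an even continuous density such that
\begin{equation}\mu (K)\gr\tfrac12e^{-k}\quad\hbox{and}\quad \sup_{F\in G_{n,n-k}}\mu (K\cap F)\cdot |K|^{\frac kn}\ls\left (C\sqrt{k/n}\right )^k.\end{equation}
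\end{proposition}

\begin{proof}Let $N=2n$ and identify $\R^n$ with a subspace $E\subset\R^N$ satisfying \eqref{eq:kashin}. H\"older's inequality gives $\|y\|_1^{3/2}\ls\|y\|_2\sum_i|y_i|^{1/2}$, and hence
\begin{equation}\sum_{i=1}^N|y_i|^{1/2}\gr cn^{3/4}\|y\|_2^{1/2}\qquad (y\in E).\end{equation}
Let $Z=(Z_1,\ldots ,Z_N)$ have independent coordinates with $\E e^{itZ_j}=e^{-|t|^{1/2}}$, and let $\mu $ be the law of $P_EZ$. Its characteristic function at $y\in E$ is positive and at most $\exp (-cn^{3/4}\|y\|_2^{1/2})$. Thus $\mu $ has an even continuous density $g$ on $E$.

Let $F$ be a subspace of $E$ of codimension $k$, and let $V$ be its orthogonal complement in $E$. By Fourier inversion, the density of $P_VZ$ is bounded by
\begin{equation}\label{eq:stable}\int_{V}e^{-cn^{3/4}\|y\|_2^{1/2}}dy=\omega_k\,(2k)!\,(cn^{3/4})^{-2k}\ls\left (C(k/n)^{3/2}\right )^k.\end{equation}
This density equals $\int_{z+F}g$ for almost all $z\in V$. Since $g$ is continuous, Fatou's lemma shows that \eqref{eq:stable} also bounds $\int_Fg$.

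Next, let $W$ be a standard Cauchy random variable, independent of $Z$. Recall that $\E e^{isW}=e^{-|s|}$ and $\E |W|^{1/2}=\sqrt2$. For $t>0$, Jensen's inequality gives
\begin{equation}\E e^{-t|Z_1|}=\E e^{itZ_1W}=\E e^{-|tW|^{1/2}}\gr e^{-\sqrt{2t}}.\end{equation}
With $t=k^2/(2N^2)$ we obtain
\begin{equation}e^{-k}\ls\E e^{-t\|Z\|_1}\ls\Pp \big (\|Z\|_1\ls 4N^2/k\big )+e^{-2k}.\end{equation}
So the body $K=(4N^2/k)P_E(B_1^N)$, where $B_1^N$ is the unit ball of $\ell_1^N$, satisfies $\mu (K)\gr\frac12e^{-k}$.

The polar of $P_E(B_1^N)$ in $E$ is $2Q_N\cap E$. By \eqref{eq:santalo} and \eqref{eq:cube} we have $|P_E(B_1^N)|\ls 2^{-n}\omega_n^2$, and therefore $|K|^{1/n}\ls Cn/k$. Together with \eqref{eq:stable}, this completes the proof.
\end{proof}

\section{The Busemann-Petty problem for measures}

In view of Lemma \ref{lem:comparison}, the upper bound in Theorem \ref{th:bp} is a consequence of the following approximation result.

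\begin{proposition}\label{prop:approx}Let $K$ be a symmetric convex body in $\R^n$ and let $1\ls k\ls n-1$. There exist $a>0$ and a function $\phi $, represented by a measure on $G_{n,m}$, such that almost everywhere
\begin{equation}\label{eq:approx}a\|x\|_K^{-k}\ls\phi (x)\ls a\left (C\sqrt{m}\right )^k\|x\|_K^{-k}.\end{equation}
\end{proposition}

\begin{proof}If $k\ls n/2$ then $n\ls 2m$. By Lemma \ref{lem:ellipsoid} we can take $\phi =\|x\|_{\cE }^{-k}$, with the ellipsoid of \eqref{eq:john}.

Assume now that $k>n/2$ and, without loss of generality, that $|K|=1$. Let $\cE$ be as in \eqref{eq:milman}. Consider independent random vectors $X_1,\ldots ,X_m$, where $X_1$ is uniform on $K$ and the others are uniform on $K\cap\cE $. For $t\in\R^m$ put $S_t=\sum_it_iX_i$, and define a measure $\Phi $ on $\R^n$ by
\begin{equation}\label{eq:Phi}\int h\,d\Phi =\E\int_{\R^m}h(S_t)\,dt=m\omega_m\int_{S^{m-1}}\int_0^{\infty }r^{m-1}\,\E h(rS_{\theta })\,dr\,d\sigma (\theta ).\end{equation}
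Almost surely the $X_i$ span a subspace $F_X\in G_{n,m}$. If $\Delta $ is the $m$-dimensional volume of the parallelepiped that they generate, then $\int_{\R^m}h(S_t)\,dt=\Delta^{-1}\int_{F_X}h$. Hence
\begin{equation}\label{eq:tau}\int h\,d\Phi =\int_{G_{n,m}}\int_Fh(x)\,dx\,d\tau (F),\quad\hbox{where}\quad \tau ({\mathcal A})=\E\big [\Delta^{-1}{\bf 1}_{\mathcal A}(F_X)\big ].\end{equation}
We shall estimate the density $f_{\theta }$ of $S_{\theta }$, $\theta\in S^{m-1}$, from above and from below.

The vector $S_{\theta }$ is log-concave, and it takes values in $\|\theta\|_1K\subseteq\sqrt{m}K$. From \eqref{eq:epi} we have $H(S_{\theta })\gr\log |K\cap\cE |$. Then \eqref{eq:entropy} and \eqref{eq:milman} give
\begin{equation}\label{eq:f-upper}f_{\theta }\ls C^n{\bf 1}_{\sqrt{m}K}\qquad\hbox{for all }\theta\in S^{m-1}.\end{equation}

Suppose that $\theta_1\gr\frac12$ and write $W=\sum_{i\gr 2}\theta_iX_i$. The summands are independent and centered, and $\|\cdot\|_{\cE }$ is a Euclidean norm. So $\E\|W\|_{\cE }^2\ls 1$ and $\Pp (W\in 2\cE )\gr\frac34$. Moreover, $N(2\cE ,\frac14K)\ls N(\cE ,K)N(2K,\frac14K)\ls (17C)^n$. By \eqref{eq:anderson} it follows that $\Pp (W\in\frac14K)\gr c^n$. For $y\in\frac14K$ we now have
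\begin{equation*}f_{\theta }(y)=\theta_1^{-n}\,\Pp (y-W\in\theta_1K)\gr\Pp \big (W\in\tfrac14K\big ).\end{equation*}
Thus
\begin{equation}\label{eq:f-lower}f_{\theta }\gr c^n{\bf 1}_{\frac14K}\qquad\hbox{whenever }\theta_1\gr\tfrac12.\end{equation}
The cap $\{\theta_1\gr\frac12\}$ has $\sigma $-measure at least $3^{-m}$, because $S^{m-1}$ has a $1$-net with at most $3^m$ points.

For every $s>0$ and every Borel function $h\gr 0$,
\begin{equation}\int_0^{\infty }r^{m-1}\int_{sK}h(ry)\,dy\,dr=\int_{\R^n}h(x)\int_{\|x\|_K/s}^{\infty }r^{-k-1}dr\,dx=\frac{s^k}{k}\int_{\R^n}h(x)\|x\|_K^{-k}dx.\end{equation}
Inserting \eqref{eq:f-upper} and \eqref{eq:f-lower} into \eqref{eq:Phi}, we conclude that $\Phi $ has a density $\phi $ with
\begin{equation}\frac{m\omega_m}{k}\,3^{-m}c^n4^{-k}\|x\|_K^{-k}\ls\phi (x)\ls\frac{m\omega_m}{k}\,C^nm^{k/2}\|x\|_K^{-k}\end{equation}
almost everywhere. Since $m<n<2k$, this implies \eqref{eq:approx}. Finally, $\omega_m\tau (G_{n,m})=\Phi (B_2^n)<\infty $, so $\tau $ is finite, and it represents $\phi $ by \eqref{eq:tau}.
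\end{proof}

For the lower bound we need a probability density which gives large mass to every subspace, even after restriction to a region that is outside the unit cube and close to the origin.

\begin{proposition}\label{prop:gauss}Let $1\ls k\ls n-1$ and $A=\{x\in\R^n:\|x\|_{\infty }\gr 1,\ \|x\|_2\ls 6\sqrt{n/m}\}$. There exists an even continuous probability density $q$ on $\R^n$ such that
\begin{equation}\label{eq:gauss}\int_{A\cap F}q(x)\,dx\gr\left (c_5\sqrt{m}\right )^k\qquad\hbox{for all }F\in G_{n,m},\end{equation}
where $c_5>0$ is an absolute constant.
\end{proposition}

\begin{proof}Let $p(x)=(m/2\pi )^{n/2}e^{-m\|x\|_2^2/2}$ and
\begin{equation}q(x)=\frac{1}{2n}\sum_{i=1}^n\big (p(x-2e_i)+p(x+2e_i)\big ).\end{equation}
Fix $F\in G_{n,m}$. Set $v_i=P_Fe_i$ and $s_i=\|v_i\|_2^2$, so that $\sum_is_i=m$. For $x\in F$ we have $\|x-2e_i\|_2^2=\|x-2v_i\|_2^2+4(1-s_i)$. Since $A$ is symmetric, it follows that
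\begin{equation}\label{eq:sum}\int_{A\cap F}q(x)\,dx=\Big (\frac{m}{2\pi }\Big )^{k/2}\frac1n\sum_{i=1}^ne^{-2m(1-s_i)}\,\Pp \big (2v_i+G/\sqrt{m}\in A\big ),\end{equation}
where $G$ is a standard Gaussian vector in $F$.

We claim that if $0\ls u\ls\sqrt{n}$ and $2s_i+u\sqrt{s_i/m}\gr 1$, then
\begin{equation}\label{eq:claim}\Pp \big (2v_i+G/\sqrt{m}\in A\big )\gr ce^{-u^2}.\end{equation}
Indeed, write $G=\zeta v_i/\sqrt{s_i}+G'$, where $\zeta $ is a standard normal variable and $G'\perp v_i$ is independent of $\zeta $. The event $\{u\ls\zeta\ls u+1,\ \|G'\|_2\ls 2\sqrt{m}\}$ has probability at least $\frac34(2\pi )^{-1/2}e^{-(u+1)^2/2}\gr ce^{-u^2}$. On this event the $i$-th coordinate of $2v_i+G/\sqrt{m}$ equals $2s_i+\zeta\sqrt{s_i/m}\gr 1$, and the Euclidean norm of this vector is at most $4+(\sqrt{n}+1)/\sqrt{m}\ls 6\sqrt{n/m}$. This proves the claim.

Suppose that $k\ls n/4$. Since $\sum_i(1-s_i)=k$, at least half of the indices satisfy $1-s_i\ls 2k/n\ls\frac12$. For these we use \eqref{eq:claim} with $u=0$, and we see that \eqref{eq:sum} is at least $\frac{c}{2}(m/2\pi )^{k/2}e^{-4k}$.

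Suppose that $k>n/4$. We keep a single index with $s_i\gr m/n$ and use \eqref{eq:claim} with $u=\sqrt{n}$. Then \eqref{eq:sum} is at least $\frac{c}{n}(m/2\pi )^{k/2}e^{-3n}\gr c(m/2\pi )^{k/2}e^{-16k}$. In both cases \eqref{eq:gauss} follows.
\end{proof}

\noindent {\bf Proof of Theorem \ref{th:bp}.} The function of Proposition \ref{prop:approx} is at least $a$ almost everywhere on $K$, and at most $a(C\sqrt{m})^k$ almost everywhere outside $K$. So \eqref{eq:bp} follows from Lemma \ref{lem:comparison}.

For the converse, let $K=Q_n$ and $D=6\sqrt{n/m}\,B_2^n$. Since $|D|^{1/n}\ls 6\sqrt{2\pi e/m}$, there is an absolute constant $m_0$ such that $|D|\ls\frac14$ whenever $m\gr m_0$. If $m<m_0$, then \eqref{eq:bp-lower} holds with $c_4=m_0^{-1/2}$ for Lebesgue measure and two equal bodies. We may therefore assume that $m\gr m_0$.

As in \cite{KZ2}, the density will be the sum of two pieces, one vanishing on $D$ and the other on $K$. Choose even continuous functions $\psi ,\chi :\R^n\to [0,1]$ such that $\psi $ vanishes outside $K\setminus D$ and $\int\psi\gr\frac12$, while $\chi =0$ on $K$ and $\chi (x)=1$ when $\|x\|_{\infty }\gr 1$. With $q$ from Proposition \ref{prop:gauss}, let $\mu $ have the density
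\begin{equation}g=\psi +2^{k/2}\left (c_5\sqrt{m}\right )^{-k}\chi q.\end{equation}
We have $A\subseteq D$ and $\chi =1$ on $A$. Hence \eqref{eq:cube} and \eqref{eq:gauss} give
\begin{equation}\mu (K\cap F)\ls |Q_n\cap F|\ls 2^{k/2}\ls\mu (D\cap F)\end{equation}
for all $F\in G_{n,m}$. On the other hand,
\begin{equation}\mu (K)\gr\tfrac12\quad\hbox{and}\quad 0<\mu (D)\ls 2^{k/2}\left (c_5\sqrt{m}\right )^{-k}.\end{equation}
This proves \eqref{eq:bp-lower}. \qed

\medskip

\noindent {\bf Proof of Theorem \ref{th:centered}.} Let $\cE\subseteq K\subseteq n\cE $ as in \eqref{eq:john}. The function $\|x\|_{\cE }^{-k}$ is at least $n^{-k}$ on $K$ and at most $1$ outside $K$. Lemmas \ref{lem:ellipsoid} and \ref{lem:comparison} give $\mu (K)\ls n^k\mu (D)$.

Now let $K$ be a centered simplex with a vertex $v$, and let $D=-K$. The line through $0$ and $v$ meets $K$ in the segment $[-v/n,v]$. Fix $1<t<n$ and $t/n<\lambda <1$. Every sufficiently small neighborhood $U$ of $\lambda v$ satisfies
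\begin{equation}U\subseteq K\setminus D\quad\hbox{and}\quad -t^{-1}U\subseteq D\setminus K.\end{equation}
Take a non-zero continuous function $\psi\gr 0$ supported in $U$, and put $g(x)=\psi (x)+t^m\psi (-tx)$. Then $\mu (K\cap F)=\int_F\psi =\mu (D\cap F)$ for all $F\in G_{n,m}$, whereas $\mu (K)=\int\psi =t^k\mu (D)$. Thus $\beta_{n,k}(\mu )\gr t$, and we let $t\to n$. \qed

\begin{remark}\rm Requiring $\mu $ to be even does not change the order in Theorem \ref{th:centered}. In the last example, replace $g$ by $g(x)+g(-x)$, and replace $D$ by a centered Euclidean ball which contains $t^{-1}U$ and misses $U$. Both sides of \eqref{eq:hyp} are then equal to $2\int_F\psi $, and $\mu (K)=\frac12(t^k+1)\mu (D)$.
\end{remark}

\section{Concluding remarks}

\noindent {\it 6.1.} Let $L\subseteq K$ be convex bodies containing the origin. We have $|K|^{\frac{n-k}{n}}-|L|^{\frac{n-k}{n}}\ls |K\setminus L|\,|K|^{-\frac kn}$. So Theorem \ref{th:slicing}, applied with $g={\bf 1}_{K\setminus L}$, yields
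\begin{equation}|K|^{\frac{n-k}{n}}-|L|^{\frac{n-k}{n}}\ls\left (c_1\sqrt{n/k}\right )^k\sup_{F\in G_{n,n-k}}\big (|K\cap F|-|L\cap F|\big ).\end{equation}
This removes the logarithm from the volume difference inequality of Giannopoulos and Koldobsky \cite{GK}. By \cite[Theorem 1.1]{Tao}, the order $\sqrt{n/k}$ is optimal here as well.

\bigskip

\noindent {\it 6.2.} For a symmetric convex body $K$, let $d(K,\BP )$ be the infimum of all $t\gr 1$ such that $L\subseteq K\subseteq tL$ for some $L\in\BP $. The results of Section 5 show that
\begin{equation}\sup_Kd(K,\BP )\simeq d(Q_n,\BP )\simeq\sqrt{n-k},\end{equation}
which should be compared with Theorem \ref{th:ovr}. To see this, recall that a symmetric star body $L$ belongs to $\BP$ exactly when $\|x\|_L^{-k}$ is represented by a measure on $G_{n,n-k}$ (see \cite{Zh,GZ}). The lower bound for the cube then follows from Lemma \ref{lem:comparison} and the example in the proof of Theorem \ref{th:bp}. For the upper bound, note that by \eqref{eq:rep} the function $\phi $ of Proposition \ref{prop:approx} can be chosen even and homogeneous of degree $-k$. Average $\phi (Ux)$ against a continuous probability density on $O(n)$ supported sufficiently close to the identity. The resulting function is continuous away from the origin, is represented by a measure, and satisfies \eqref{eq:approx} with different constants.

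\bigskip

\noindent {\it 6.3.} For an arbitrary compact set $K$, the proof of Theorem \ref{th:slicing} gives \eqref{eq:slicing} with $|{\rm conv}(K\cup\{0\})|$ in place of $|K|$. The convex hull cannot be omitted, whatever the constant, as one sees by taking $g=1$ and a thin spherical shell.

\bigskip

\footnotesize

\bigskip

\noindent {\bf Keywords:} Slicing inequality for measures, Busemann-Petty problem, generalized intersection bodies, outer volume ratio, logarithmic Laplace transform.

\smallskip

\noindent {\bf 2020 MSC:} Primary 52A23; Secondary 46B06, 52A40, 60D05.

\end{document}
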